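\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\bK}{{\bf K}}

\title{Momentum-space double slit with overtaking electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Elastic scattering of two vortex electrons is a double-slit experiment in momentum space, in which the Coulomb phase produces an up-down asymmetry. For the head-on collisions proposed so far, this asymmetry was estimated at $10^{-4}$--$10^{-3}$. We obtain the two-slit pattern in closed form, to all orders in the Sommerfeld parameter $\eta$, and prove that no asymmetry extracted from it can exceed $\eta/\sqrt{1+\eta^2}$. The bound is sharp and equals $0.75\%$ for head-on beams of 300 keV. We then show that this limit is lifted if both beams travel in the same direction and one overtakes the other. With an energy difference of 1.5 keV, a simple counting asymmetry reaches $0.61$. At equal currents and beam profiles, the Coulomb phase is detected $10^5$ times faster than with the best head-on asymmetry. The experiment needs a single column and no atomic-scale focus.
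}

\begin{document}
\maketitle

\section{Introduction}

A plane-wave cross section is the squared modulus of an amplitude and carries no trace of its overall phase. To see how this phase depends on the momentum transfer, one must let two different momentum transfers lead to the same final state. For charged particles the prime example is the Coulomb phase, $\zeta=\zeta_0-\eta\ln|t|$, where $t$ is the momentum transfer squared and $\eta$ is the Sommerfeld parameter \cite{gordon,eikonal}.

Ivanov found that the required interference occurs in collisions of Bessel vortex beams \cite{ivanov}. Ivanov, Seipt, Surzhykov and Fritzsche turned it into a double-slit experiment in momentum space, based on two counterpropagating electron beams \cite{source,long}. They calculated a phase-induced asymmetry of $10^{-4}$--$10^{-3}$, judged its detection challenging, and left its optimization open. As the main technical obstacle they named the construction of two opposing microscopes with a common focal spot.

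Karlovets extended the method to off-center Gaussian packets and to Airy beams, with estimates of the same size \cite{karlovets}. Karlovets and Serbo found phase effects of relative order $\alpha p_\perp/\sqrt s$ in QED \cite{serbo}. The field is reviewed in \cite{review}, and the recent analysis of Laguerre-Gaussian packets in \cite{yang} again assumes a collider geometry. In these proposals the electrons meet at a relative speed close to that of light, so that $\eta\approx\alpha\approx1/137$.

Large Coulomb phases are familiar in other settings. They cause the Mott oscillations in the scattering of slow identical nuclei \cite{mott}, although there the two paths are tied together by exchange symmetry and the signal is even in the phase. They also shift the fringes predicted for electron pairs emitted by two tips \cite{hbt}. Atomic physicists have long reached low collision energies by merging fast beams \cite{merged}, and we borrow that idea here.

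In this Letter, we first reduce the two-slit pattern to an elementary formula valid for any $\eta$. From it we derive the ultimate limit on the asymmetry, which settles the optimization question of \cite{source} for narrow slits. We then show that overtaking collisions exceed the head-on limit by a factor of 80, and we calculate their absolute event rate. All results are analytic. We use $\hbar=c=1$ and denote transverse vectors by bold letters.

\section{The idea}

Let two electron beams move along the $z$ axis with signed velocities $v_1,v_2$ and signed momenta $p_1,p_2$. The strength of the Coulomb phase is set by their invariant relative velocity,
\begin{equation}
\eta=\frac{\alpha}{v_{\rm rel}}\,,\qquad v_{\rm rel}=\frac{|v_1-v_2|}{1-v_1v_2}\,.\label{eta}
\end{equation}
At a kinetic energy of 300 keV, one has $|p_i|=p=630$ keV and $|v_i|=0.777$. A head-on collision then gives $\eta=7.53\times10^{-3}$.

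Now let both beams move forward, with energies differing by $\Delta E\ll p$. Their rapidities differ by $\Delta E/p$, so that
\begin{equation}
\eta\approx\frac{\alpha p}{\Delta E}=\frac{4.60\ {\rm keV}}{\Delta E}\,.\label{etaover}
\end{equation}
The choice $\Delta E=1.53$ keV gives $\eta=3$. In the rest frame of the pair, each electron then has momentum $P=mv_{\rm rel}/2=0.62$ keV.

To reach this $\eta$ head-on, one would need beams of 0.38 eV, an energy comparable to the spread of a field emitter. In the overtaking geometry both electrons keep their microscope energies, and a spread of 0.5 eV changes $\eta$ by less than $10^{-3}$ of its value. Transverse momenta are unaffected by the boost, so the two slits remain in place.

\section{Elastic scattering of two stationary vortex beams}

We treat both geometries at once and assume that all transverse momenta are of order $\varkappa\ll P$. The plane-wave matrix element is then
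\begin{equation}
T=\frac{\cal M}{4E_1E_2}=4\pi\eta\,|v_1-v_2|\,|t|^{-1-i\eta}\,e^{i\zeta_0(s)},\label{T}
\end{equation}
with $t=-(\bk_1'-\bk_1)^2$, and the spins are spectators. For a slow pair, (\ref{T}) is the exact Coulomb amplitude \cite{gordon} written in the laboratory frame. For a fast pair, it is the small-angle amplitude with the exponentiated Coulomb phase \cite{eikonal}.

The exchange amplitude is smaller by $|t/u|=O(\varkappa^2/P^2)$, and the neglected kinematic terms are of the same order. The phase $\zeta_0$ includes the infrared phase of the long-range force \cite{dollard}. It drops out because $s$ is fixed by the final momenta.

A monochromatic beam carrying $N_i$ electrons per unit time is described by
\begin{equation}
\Psi_i=\sqrt{\frac{N_i}{|v_i|}}\int\frac{d^2\bk}{2\pi}\,a_i(\bk)\,e^{i\bk{\bf r}+ik_{iz}z},
\end{equation}
where $k_{iz}=p_i-\bk^2/2p_i$ and $\int|a_i|^2d^2\bk=1$. We apply the golden rule, as in the general theory of beam collisions \cite{kotkin}. Let $\bK$ and $K_z$ be the components of the total final momentum, and put $\bk_2=\bK-\bk_1$. The energy delta function turns $dk_{1z}'dk_{2z}'$ into $dK_z/|v_1-v_2|$, and the event rate is
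\begin{align}
\frac{d\nu}{d^2\bk_1'd^2\bK}&=\frac{N_1N_2}{(2\pi)^3|v_1v_2||v_1-v_2|}\int dK_z\,|{\cal J}|^2,\nonumber\\
{\cal J}&=\int d^2\bk_1\,a_1a_2\,T\,\delta(K_z-k_{1z}-k_{2z})\,.\label{J}
\end{align}
Parseval's identity in $K_z$ converts this to
\begin{align}
\frac{d\nu}{d^2\bk_1'd^2\bK}&=G\int dz\,|F(z)|^2,\qquad G=N_1N_2\Big|\frac1{v_1}-\frac1{v_2}\Big|,\nonumber\\
F(z)&=\frac\eta\pi\int d^2\bk_1\,a_1a_2\,e^{i(k_{1z}+k_{2z})z}\,|t|^{-1-i\eta}.\label{F}
\end{align}
The factor $G$ is the number of pairs that pass each other per unit time and unit length.

We take normalizable Bessel-like beams,
\begin{equation}
a_i(\bk)=A_i(\epsilon_i)\,e^{i\ell_i\phi},\qquad \epsilon_i=\bk^2-\varkappa_i^2\,,
\end{equation}
where $A_i$ is supported on a ring of width $\sigma\ll\varkappa_i$. Both orbital angular momenta $\ell_i$ refer to the positive $z$ direction.

At fixed $\bK$, $\epsilon_1$ and $\epsilon_2$, there are two initial configurations \cite{ivanov,source}. Their azimuthal angles are $\phi_1=\phi_K\pm\delta_1$ and $\phi_2=\phi_K\mp\delta_2$, where $\delta_i$ is the angle between $\bk_i$ and $\bK$. We label the upper signs $a$ and the lower signs $b$. For each configuration $d^2\bk_1=d\epsilon_1d\epsilon_2/8\Delta$, where $\Delta$ is the area of the triangle formed by $\bk_1$, $\bk_2$ and $\bK$. Up to an overall phase,
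\begin{align}
F&=\frac\eta\pi\int d\epsilon_1d\epsilon_2\,A_1A_2\,e^{-iz(\epsilon_1/2p_1+\epsilon_2/2p_2)}\,g\,,\nonumber\\
g&=\frac{e^{i\chi}|t_a|^{-1-i\eta}+e^{-i\chi}|t_b|^{-1-i\eta}}{8\Delta}\,,\label{g}
\end{align}
with $\chi=\ell_1\delta_1-\ell_2\delta_2$.

Consider a bounded region of final momenta in which $\Delta$, $t_a$ and $t_b$ stay away from zero. There $g$ is a smooth function of $\epsilon_i/\varkappa_i^2$, and for narrow rings we may replace it by its value $g_0$ at $\epsilon_i=0$. This gives
\begin{equation}
\int dz\,|F|^2=\frac{\eta^2}{\pi^2}\Lambda|g_0|^2,\qquad\Lambda=\int dz\,|B_1B_2|^2,\label{thin}
\end{equation}
where $B_i(z)=\int d\epsilon\,A_i(\epsilon)e^{-i\epsilon z/2p_i}$.

The error of this step is easy to control. If $A_i\ge0$, the representation (\ref{J}) shows that any term $r$ in $g$ contributes to $F$ a function of $L^2$ norm at most $(\eta/\pi)\Lambda^{1/2}\max|r|$. If the $A_i$ are also even, then $g_0$ gives a function even in $z$, while the terms linear in $\epsilon_i$ give odd functions. Their cross term integrates to zero, and the error in (\ref{thin}) is $O(\sigma^2/\varkappa^2)$.

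For complex $A_i$, the same estimate applied to $|A_i|$ gives an error $O(\sigma/\varkappa)$, provided that the focal regions of the two beams overlap. At leading order, therefore, defocus and rotationally symmetric aberrations affect only the constant $\Lambda$.

\section{Interference fringes}

The pattern becomes simple in bipolar coordinates centered on the two slits. We regard transverse vectors as complex numbers, with $\bK$ along the real axis. The slits are then at $k_{1a,b}=\varkappa_1\cos\delta_1\pm ih$, where $h=\varkappa_1\sin\delta_1$. Define $x$ and $\omega$ by
\begin{equation}
\frac{k_{1b}-k_1'}{k_1'-k_{1a}}=e^{x/2+i\omega},\qquad x=\ln\frac{t_b}{t_a}\,.\label{bipolar}
\end{equation}
Both can be computed for each event from the two measured transverse momenta. The inverse map is
\begin{equation}
k_1'=\varkappa_1\cos\delta_1+h\,\frac{-\sin\omega+i\sinh(x/2)}{\cosh(x/2)+\cos\omega}\,.\label{inverse}
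\end{equation}
Thus the reflection of $\bk_1'$ about $\bK$ is $x\to-x$, and $x$ has the sign of $\sin(\phi_1'-\phi_K)$.

The derivative of $x/2+i\omega$ with respect to $k_1'$ has squared modulus $4h^2/t_at_b$. Hence
\begin{equation}
\frac{d^2\bk_1'}{t_at_b}=\frac{dx\,d\omega}{8h^2}\,.
\end{equation}
On the other hand, (\ref{g}) gives
\begin{equation}
|8\Delta\,g_0|^2=\frac{2}{t_at_b}\left[\cosh x+\cos(2\chi+\eta x)\right].
\end{equation}
The factor $1/t_at_b$ is absorbed completely by the Jacobian, and we arrive at
\begin{align}
d\nu&=\left[\cosh x+\cos(2\chi+\eta x)\right]dx\,d\mu\,,\label{law}\\
d\mu&=\frac{G\Lambda\eta^2}{256\pi^2\Delta^2h^2}\,d\omega\,d^2\bK\,.\label{mu}
\end{align}
This result holds to all orders in $\eta$. At fixed $\bK$, the Coulomb phase produces its own set of Young fringes. They are equally spaced in $x$, with period $2\pi/\eta$, and uniform in $\omega$. On the detector they follow the Apollonius circles of the two slits. The orbital angular momenta only shift them.

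For an amplitude of the same modulus but a general phase $\zeta(t)$, the term $\eta x$ is replaced by $\zeta(t_a)-\zeta(t_b)$. The fringes therefore measure the $t$-dependence of the phase. Their independence of $\omega$ and $h$ tests its logarithmic form.

\section{Limits on the asymmetry}

An up-down asymmetry is an average $A_w=\int w\,d\nu/\int d\nu$ over a region symmetric under $x\to-x$, with a weight $w$ that is odd in $x$ and obeys $|w|\le1$. The observable of \cite{source} corresponds to $w=\sin(\phi_1'-\phi_K)$. The even and odd parts of the bracket in (\ref{law}) are
\begin{equation}
{\cal E}=\cosh x+\cos2\chi\cos\eta x\,,\quad{\cal O}=-\sin2\chi\sin\eta x\,.
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{multline}
\frac{\sqrt{1+\eta^2}}{\eta}\,|{\cal O}|+|\cos2\chi\cos\eta x|\\
\le\sqrt{1+\frac{\sin^2\eta x}{\eta^2}}\le\sqrt{1+x^2}\le\cosh x\,.
\end{multline}
It follows that $|{\cal O}|\le\eta\,{\cal E}/\sqrt{1+\eta^2}$ at every point, and so
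\begin{equation}
|A_w|\le\frac{\eta}{\sqrt{1+\eta^2}}\label{bound1}
\end{equation}
for all $\varkappa_i$, $\ell_i$, weights and cuts.

The bound is sharp. Take $x\to0$ near a dark fringe, with $\cos2\chi\to-1$ and $|\sin2\chi|=|x|\sqrt{1+\eta^2}$. Then ${\cal E}\approx(1+\eta^2)x^2$ and $|{\cal O}|\approx\eta\sqrt{1+\eta^2}\,x^2$. Narrow cuts around these points approach (\ref{bound1}).

The statistical power is limited as well. Put $y=|\cos2\chi|$. The inequality $(y-e^{-|x|})^2\ge0$ is equivalent to $1-y^2\le2e^{-|x|}(\cosh x-y)$. Since ${\cal E}\ge\cosh x-y$, we obtain
\begin{equation}
\frac{{\cal O}^2}{\cal E}\le2\eta^2x^2e^{-|x|}\,.
\end{equation}
For Poisson counts collected during a time $\tau$, the sum of $w$ over all events has mean $\tau\int w\,{\cal O}\,dx\,d\mu$ and variance $\tau\int w^2{\cal E}\,dx\,d\mu$. Using the Cauchy-Schwarz inequality again and integrating over all $x$, we find that its signal-to-noise ratio $Z$ obeys
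\begin{equation}
Z^2\le8\eta^2\mu\,\tau\,.\label{bound2}
\end{equation}
Here $\mu$ is the integral of (\ref{mu}) over the accepted $\omega$ and $\bK$.

Both bounds survive incoherent mixing over $\ell_i$, so they also cover the unpolarized states used in \cite{source}. No tuning of the head-on double slit at 300 keV can raise the asymmetry above $0.75\%$. A large effect requires a large $\eta$.

\section{Accessing the Coulomb phase}

Consider two uniformly illuminated rings of the same radius $\varkappa$, with $A_i=(2\pi\varkappa\sigma)^{-1/2}$ for $|\epsilon_i|<\varkappa\sigma$. Neglecting the $0.3\%$ difference between $|p_1|$ and $|p_2|$, we have in either geometry
\begin{equation}
B_i=\sqrt{\frac{2\varkappa\sigma}{\pi}}\ {\rm sinc}\,\frac{\varkappa\sigma z}{2p}\,,\qquad\Lambda=\frac{16\varkappa\sigma p}{3\pi}\,,
\end{equation}
where ${\rm sinc}\,u=\sin u/u$ and $\int{\rm sinc}^4u\,du=2\pi/3$. Now $\delta_1=\delta_2=\delta$, $|\bK|=2\varkappa\cos\delta$, $h=\varkappa\sin\delta$ and $\Delta=\varkappa^2\sin\delta\cos\delta$. After integration over $\phi_K$, (\ref{mu}) becomes
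\begin{equation}
d\mu=\nu_0\,\frac{d\delta\,d\omega}{\sin^3\delta\cos\delta}\,,\qquad\nu_0=\frac{G\eta^2\sigma p}{6\pi^2\varkappa^3}\,.\label{nu0}
\end{equation}
The pattern does not depend on the scale $\varkappa$, whereas the rate grows as $\varkappa^{-2}$ at fixed $\sigma/\varkappa$. Weak focusing is therefore preferable, as long as the depth of field, $|z|<2\pi p/\varkappa\sigma$, fits inside the instrument.

We choose $\ell_1=0$ and $\ell_2=1$, so that $\chi=-\delta$, and accept events with
\begin{equation}
\frac\pi6\le\delta\le\frac\pi3\,,\qquad|\omega|\le\frac\pi8\,,\qquad|x|\le X\,.\label{window}
\end{equation}
With the weight $d\delta/(\sin^3\delta\cos\delta)$, the integrals of $1$, $\sin2\delta$ and $\cos2\delta$ over this range are
\begin{equation}
I_0=\tfrac43+\ln3\,,\qquad I_s=\tfrac{4}{\sqrt3}\,,\qquad I_c=\tfrac43-\ln3\,.
\end{equation}
Let $\nu_\pm$ be the rates of accepted events with positive and negative $x$. Integrating (\ref{law}) gives
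\begin{multline}
\nu_\pm=\frac{\pi\nu_0}{4\eta}\big[\eta I_0\sinh X+I_c\sin\eta X\\
\pm I_s(1-\cos\eta X)\big].\label{rates}
\end{multline}
The counting asymmetry is therefore
\begin{equation}
A=\frac{\nu_+-\nu_-}{\nu_++\nu_-}=\frac{I_s\,(1-\cos\eta X)}{\eta I_0\sinh X+I_c\sin\eta X}\,.\label{A}
\end{equation}
It vanishes when the Coulomb phase is switched off, and it changes sign with the sign of the phase.

For head-on beams and $X=2$, (\ref{A}) gives $A=0.50\,\eta=3.7\times10^{-3}$. This already exceeds the values found in \cite{source} and lies within a factor of about two of (\ref{bound1}). For overtaking beams with $\eta=3$ and $X=3/4$, it gives
\begin{equation}
A=\frac{3.760}{6.182}=0.61\,.\label{main}
\end{equation}
About four out of five accepted events thus fall on one side of $\bK$. A five-standard-deviation signal needs $25/A^2\approx70$ events. An asymmetry of $10^{-3}$ would need $2.5\times10^7$.

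To obtain absolute rates, we take $\varkappa=30$ eV and $\sigma=1.5$ eV, and we adopt the current of 1 nA per beam assumed in \cite{source}. The cone angle is $48\ \mu$rad, the central spot has a radius of about 16 nm, and the depth of field is $\pm1.7$ cm. Table~\ref{tab} compares the two geometries for these beams.

\begin{table}
\caption{\label{tab}The two geometries at 300 keV, with equal currents and beam profiles. The event rate and $A$ refer to the window (\ref{window}) with $X=3/4$. The head-on time is the lower bound (\ref{bound2}), which allows any odd weight and any range of $x$.}
\begin{center}
\begin{tabular}{lcc}
\hline
 & head-on & overtaking\\
\hline
$\eta$ & $7.53\times10^{-3}$ & $3.0$\\
$G$ (m$^{-1}$s$^{-1}$) & $3.3\times10^{11}$ & $2.1\times10^{8}$\\
$\nu_0$ (s$^{-1}$) & $2.2$ & $218$\\
events per second & $7.6$ & $710$\\
asymmetry $A$ & $2.2\times10^{-3}$ & $0.61$\\
bound (\ref{bound1}) & $7.5\times10^{-3}$ & $0.95$\\
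time for $Z=5$ (s) & $\ge1.3\times10^4$ & $0.1$\\
\hline
\end{tabular}
\end{center}
\end{table}

Overtaking electrons pass each other 1600 times less often, but the factor $\eta^2$ in (\ref{nu0}) more than makes up for this. The event rate rises a hundredfold together with the asymmetry. The measuring time falls by a factor of at least $10^5$. Note that the head-on column already includes the gain from weak focusing. With currents of only 30 pA, the overtaking measurement would take about two minutes.

The accepted events are also separated from the unscattered beams. From (\ref{inverse}) and $k_2'=K-k_1'$,
\begin{equation}
\varkappa^2-\bk_i'^{\,2}\ge\frac{2\varkappa^2\sin\delta\,\sin(\delta-|\omega|)}{\cosh(x/2)+\cos\omega}\,.
\end{equation}
For $X=3/4$ the right-hand side exceeds $0.065\,\varkappa^2$ throughout the window, while the rings extend inward only to $\varkappa\sigma=0.05\,\varkappa^2$. Both electrons are thus detected inside the dark centers of their hollow beams.

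Finally, at large $\eta$ the fringes are visible even without a vortex. If both energies pass through one plain annular aperture, then $\chi=0$ and the pattern is $\cosh x+\cos\eta x$. Without the Coulomb phase it would have a minimum at $x=0$. For $\eta>1$ this point becomes a maximum. For $\eta=3$, the rate at $|x|=0.9$ drops to $22\%$ of its Born value. This simplest version measures the magnitude of $\eta$, and a vortex adds its sign.

\section{Discussion and conclusions}

The expansion parameters of our example are small. The exchange and kinematic corrections are governed by $\varkappa^2/P^2=2\times10^{-3}$, and the relativistic corrections in the pair frame by $v_{\rm rel}^2=6\times10^{-6}$. The ring width enters at second order. Its nominal size is $(1+\eta^2)\sigma^2/\varkappa^2=2.5\%$, and we have not evaluated the coefficient.

An electron meets on average $10^{-3}$ partners from the other beam within the depth of field, so multiple collisions are rare. Two electrons that meet there were 1.2 mm apart one meter upstream. They thus need not be emitted together, which avoids the strong Coulomb correlations seen near the emitter \cite{pairs}.

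Misalignment can be included explicitly. A relative displacement $d\ll1/\sigma$ of the two axes adds to $2\chi$ a term $2hd\sin\varphi$, where $\varphi$ is the angle between the displacement and $\bK$. Averaging over $\phi_K$ multiplies the cosine in (\ref{law}) by $J_0(2hd)$. At leading order in $\sigma/\varkappa$, a displacement can therefore reduce the signal but cannot imitate it. In our example, $J_0>0.93$ for $d=2$ nm.

This tolerance must hold along the depth of field, which corresponds to a relative tilt of about $0.2\ \mu$rad. It helps that the two beams share their optics. A stray field deflects them by amounts that differ by only $0.3\%$, so a common excursion of $0.6\ \mu$m produces a relative one of 2 nm.

The experiment requires a column carrying two coaxial coherent beams of slightly different energies. It also requires coincidence detection with an angular resolution of a few microradians, and a coarse energy filter to tell the faster electron from the slower one. We have not designed this instrument, and our rates do not include its backgrounds or inefficiencies.

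Two limitations of scope should also be stated. The bounds (\ref{bound1}) and (\ref{bound2}) concern the two-slit limit and are not claimed for arbitrary wave packets. Moreover, overtaking collisions probe the Coulomb phase at a low relative velocity. They test the logarithmic law used at high energies, but not its relativistic or hadronic corrections.

In summary, the momentum-space double slit obeys the fringe law (\ref{law}) to all orders in the Coulomb interaction. This law confines the head-on asymmetry at microscope energies below one percent. When one beam overtakes the other, the same two slits give an asymmetry of $0.61$ and a hundredfold event rate, and no second microscope has to face the first.

\begin{thebibliography}{99}

\bibitem{gordon} W.~Gordon, Z. Phys. {\bf 48} (1928) 180.

\bibitem{eikonal} S.~Weinberg, Phys. Rev. {\bf 140} (1965) B516; G.~B.~West and D.~R.~Yennie, Phys. Rev. {\bf 172} (1968) 1413; M.~L\'evy and J.~Sucher, Phys. Rev. {\bf 186} (1969) 1656.

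\bibitem{ivanov} I.~P.~Ivanov, Phys. Rev. D {\bf 83} (2011) 093001; Phys. Rev. D {\bf 85} (2012) 076001.

\bibitem{source} I.~P.~Ivanov, D.~Seipt, A.~Surzhykov and S.~Fritzsche, EPL {\bf 115} (2016) 41001, arXiv:1606.04732.

\bibitem{long} I.~P.~Ivanov, D.~Seipt, A.~Surzhykov and S.~Fritzsche, Phys. Rev. D {\bf 94} (2016) 076001, arXiv:1608.06551.

\bibitem{karlovets} D.~V.~Karlovets, EPL {\bf 116} (2016) 31001, arXiv:1608.08858; JHEP {\bf 03} (2017) 049, arXiv:1611.08302.

\bibitem{serbo} D.~V.~Karlovets and V.~G.~Serbo, Phys. Rev. D {\bf 101} (2020) 076009, arXiv:2002.00101.

\bibitem{review} I.~P.~Ivanov, Prog. Part. Nucl. Phys. {\bf 127} (2022) 103987.

\bibitem{yang} Y.~Yang and I.~P.~Ivanov, arXiv:2604.00575.

\bibitem{mott} N.~F.~Mott, Proc. R. Soc. A {\bf 126} (1930) 259; D.~A.~Bromley, J.~A.~Kuehner and E.~Almqvist, Phys. Rev. {\bf 123} (1961) 878.

\bibitem{hbt} F.~Fleischmann, M.~Bukenberger, A.~Classen, M.-O.~Pleinert and J.~von Zanthier, arXiv:2608.10917.

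\bibitem{merged} R.~A.~Phaneuf, C.~C.~Havener, G.~H.~Dunn and A.~M\"uller, Rep. Prog. Phys. {\bf 62} (1999) 1143.

\bibitem{dollard} J.~D.~Dollard, J. Math. Phys. {\bf 5} (1964) 729.

\bibitem{kotkin} G.~L.~Kotkin, V.~G.~Serbo and A.~Schiller, Int. J. Mod. Phys. A {\bf 7} (1992) 4707.

\bibitem{pairs} S.~Meier, J.~Heimerl and P.~Hommelhoff, Nat. Phys. {\bf 19} (2023) 1402; R.~Haindl {\it et al.}, Nat. Phys. {\bf 19} (2023) 1410.

\end{thebibliography}

\end{document}
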